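\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[A log-free zero-density estimate with small exponent]{A log-free zero-density estimate with small exponent for Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ and $\pi'$ be cuspidal automorphic representations of ${\rm GL}_m$ and ${\rm GL}_{m'}$ over $\mathbb Q$, with $2\le m\le m'$. We prove unconditionally that $L(s,\pi\times\pi')$ has $O(T^{(c+\eps)(1-\sigma)})$ zeroes with real part at least $\sigma$ and height at most $T$, where $c=\max\{mm',2m^2\}$. The exponent previously available for a general pair was $543m'^3$. When $m'\ge2m$, and also when $m=2$, we reach the degree $mm'$, which is what the classical method gives under the Ramanujan conjecture and with a loss of $T^\eps$. We also remove all hypotheses from the log-free theorem of Akbary and Trudgian while keeping its implied constant equal to $1$. Finally, given a zero-free half-plane for $\zeta(s)$, we show that $\max\{mm',2m^2\}$ is best possible among Euler products with the positivity and growth properties of Rankin--Selberg $L$-functions.
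\end{abstract}

\maketitle

\section{Introduction and Results}

For a Dirichlet series $L(s)$ that continues to the left of $\Re(s)=1$, and a real interval $I$, put
\[
N_L(\sigma,I)=\#\{\rho=\beta+i\gamma;\ L(\rho)=0,\ \beta\ge\sigma,\ \gamma\in I\},\qquad N_L(\sigma,T)=N_L(\sigma,[-T,T]),
\]
where zeroes are counted with multiplicity. For an $L$-function of degree $d\ge3$ that satisfies the generalised Ramanujan conjecture (GRC), the classical zero-detection method gives
\begin{equation}\label{classical}
N_L(\sigma,T)\ll T^{d(1-\sigma)+\eps}.
\end{equation}
The model is Heath-Brown's theorem \cite{HB1} on Dedekind zeta-functions. Close to $\sigma=1$ one wants a \emph{log-free} bound $T^{c(1-\sigma)}$ instead. We ask how near $c$ can be brought to $d$ for Rankin--Selberg $L$-functions when GRC is not assumed.

Throughout, $\pi$ and $\pi'$ are cuspidal automorphic representations of ${\rm GL}_m(\mathbb A_{\mathbb Q})$ and ${\rm GL}_{m'}(\mathbb A_{\mathbb Q})$ whose central characters are unitary and trivial on the positive reals. We write $\tilde\pi$ for the contragredient and $Q_\pi=q_\pi\prod_j(|\mu_\pi(j)|+2)$ for the analytic conductor. The function $L(s,\pi\times\pi')$ has degree $mm'$, and we denote its zero-counting functions by $N_{\pi\times\pi'}$.

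Akbary and Trudgian \cite[Theorem 1.2]{AT} proved that
\begin{equation}\label{ATbound}
N_{\pi\times\pi'}(\sigma,T)\le T^{c(1-\sigma)}\qquad(0\le\sigma\le1,\ T\ge T_0)
\end{equation}
for some $c$ and $T_0$ depending on $\pi$ and $\pi'$. They assumed an averaged form of GRC on short intervals for both representations, and also that one of them is self-dual unless $m,m'\le2$. Lemke Oliver and Thorner \cite{LOT} gave effective log-free estimates when one factor satisfies GRC. Soundararajan and Thorner \cite{ST} proved $N_{\pi\times\pi'}(\sigma,T)\ll T^{c(1-\sigma)}$ unconditionally with $c=10^7(mm')^3$. For $\pi'=\tilde\pi$, Humphries and Thorner \cite{HT1} reduced $c$ to a large absolute multiple of $m^2$. For a general pair with $m\le m'$, the best results known to us are those of Pascadi and Thorner \cite{PT}, whose theorems on families give
\begin{equation}\label{PTbound}
N_{\pi\times\pi'}(\sigma,T)\ll T^{543m'^3(1-\sigma)},\qquad
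N_{\pi\times\pi'}(\sigma,T)\ll T^{(m^2+mm'+4)\frac{1-\sigma}{3-2\sigma}+\eps}.
\end{equation}

We improve both of these bounds.

\begin{theorem}\label{main}
Let $2\le m\le m'$, and put
\[
c=\begin{cases}mm'&\text{if $m'\ge2m$ or $m=2$,}\\ 2m^2&\text{otherwise.}\end{cases}
\]
Then, for $\eps>0$, $T\ge1$ and $0\le\sigma\le1$,
\[
N_{\pi\times\pi'}(\sigma,T)\ll_{\pi,\pi',\eps}T^{(c+\eps)(1-\sigma)}.
\]
\end{theorem}

This is deduced from an estimate that is uniform in the representations and in the interval. Set
\[
\alpha_m(\sigma)=\frac{2m^2}{1+(m^2-2)(1-\sigma)}.
\]
Thus $\alpha_m(\sigma)\le2m^2$ for $m\ge2$, while $\alpha_1(\sigma)=2/\sigma$ is Montgomery's exponent \cite[Theorem 12.1]{Mon}.

\begin{theorem}\label{uniform}
Let $m,m'\ge1$ and $\eps>0$. There is a constant $C_0=C_0(m,m',\eps)$ such that, if $T,H\ge1$, if $I\subset[-T,T]$ is an interval of length at most $H$, and if $1/2\le\sigma\le1$, then
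\[
N_{\pi\times\pi'}(\sigma,I)\ll_{m,m',\eps}\left(Q_\pi^{C_0}+Q_{\pi'}^mT^{mm'}+H^{\alpha_m(\sigma)}\right)^{(1+\eps)(1-\sigma)}.
\]
\end{theorem}

\begin{remarks}
(i) The second bound in \eqref{PTbound} is non-trivial only for $1-\sigma<1/(m^2+mm'+2)$. In that range the coefficient of $1-\sigma$ in it exceeds $m^2+mm'+2$, which is larger than our $c$.

(ii) For all $2\le m\le m'$, Theorem \ref{uniform} gives the exponent $mm'+\eps$ on every interval of length $T^{m'/(2m)}$ in $[-T,T]$, and so on every interval of length $\sqrt T$.
\end{remarks}

The bound \eqref{ATbound} has implied constant $1$, so it permits only one zero very near the line $\Re(s)=1$. This form also holds for every pair.

\begin{theorem}\label{one}
There is an absolute constant $c_1$ such that, for all $\pi$ and $\pi'$,
\[
N_{\pi\times\pi'}(\sigma,T)\le T^{c_1mm'(1-\sigma)}\qquad(0\le\sigma\le1,\ T\ge T_0(\pi,\pi')).
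\]
\end{theorem}

One would like to have $c=mm'$ in every case of Theorem \ref{main}. We do not prove this for $3\le m\le m'<2m$. To explain the obstacle, we isolate what the proof uses near $\sigma=1$. Call $(F,A,B)$ a \emph{dominated triple} if
\[
F(s)=\exp\sum_{n\ge2}\frac{f(n)}{n^s},\qquad A(s)=\exp\sum_{n\ge2}\frac{a(n)}{n^s},\qquad B(s)=\exp\sum_{n\ge2}\frac{b(n)}{n^s},
\]
where the series converge absolutely for $\Re(s)>1$, and
\[
a(n)\ge0,\qquad b(n)\ge0,\qquad |f(n)|^2\le a(n)b(n).
\]
A function $\Phi$ is \emph{regular to depth $\xi$} if $(s-1)\Phi(s)$ is holomorphic for $\Re(s)\ge1-\xi$, with polynomial growth in vertical strips there. The triple has \emph{type $(\kappa,\kappa_0)$} if, for some $\xi\in(0,1]$, its members are regular to depth $\xi$ and
\[
F(1-\xi+it)\ll(1+|t|)^{\kappa\xi},\qquad A(1-\xi+it)\ll(1+|t|)^{\kappa_0\xi}.
\]
By the convexity bound, the triple
\begin{equation}\label{RS}
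F(s)=L(s,\pi\times\pi'),\qquad A(s)=L(s,\pi\times\tilde\pi),\qquad B(s)=L(s,\pi'\times\tilde\pi')
\end{equation}
has type $(mm'/2+\eps,\,m^2/2+\eps)$.

\begin{theorem}\label{general}
Let $(F,A,B)$ be a dominated triple of type $(\kappa,\kappa_0)$, where $\kappa,\kappa_0>0$, and let $\eps>0$. There are positive $\eta$ and $T_0$, depending on the triple, its type and $\eps$, such that
\[
N_F(\sigma,T)\le C(\eps)\,T^{(1+\eps)\max\{2\kappa,4\kappa_0\}(1-\sigma)}\qquad(1-\eta\le\sigma\le1,\ T\ge T_0).
\]
The constant $C(\eps)$ depends on $\eps$ alone.
\end{theorem}

Exponents of this shape occur in estimates that are not log-free. R\'ev\'esz and Pintz \cite{RP} have one under a Ramanujan condition, with $\zeta$ in the role of $A$. Broucke's estimate \cite{Br} for Beurling zeta-functions corresponds to $F=A=B$.

\begin{theorem}\label{sharp}
Suppose that $\zeta(s)\ne0$ for $\Re(s)>\Theta$, for some $\Theta<1$. Let $0<\kappa_0\le\kappa$ and $0<c<\max\{2\kappa,4\kappa_0\}$. Then there is a dominated triple of type $(\kappa,\kappa_0)$, with $f,a,b$ supported on prime powers and of size $O(\log\log3n)$, for which $N_F(\sigma,T)/T^{c(1-\sigma)}\to\infty$ along a sequence with $\sigma\to1$ and $T\to\infty$.
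\end{theorem}

The hypothesis on $\zeta(s)$, with $\Theta=7/8$, is a result of the recent preprint \cite{OAI}. It is used nowhere else in this paper. Theorem \ref{sharp} shows that positivity, an Euler product and the convexity bound cannot together give an exponent below $\max\{mm',2m^2\}$. The examples are not automorphic, and we claim no functional equation for them.

The log-free estimates quoted above rest on Tur\'an's power-sum method, which we avoid. We delete from $\log F$ the terms with $n\le z=\exp(K/(1-\sigma))$, where $K$ is a large constant. This $z$ is small enough for the new series to satisfy a convexity bound free of logarithms. It is also large enough for divisor functions to cost only $T^{\eps(1-\sigma)}$. The zero-detection and large-values arguments of Hal\'asz and Montgomery \cite{Mon} then become log-free.

Several other ingredients are borrowed. Koukoulopoulos \cite{Kou} works systematically with $L$-functions deprived of their small primes. Comparisons of values on the two sides of $\Re(s)=1$ appear in \cite{HB2} and \cite{GS}. The coefficients of $L(s,\pi\times\tilde\pi)$ serve as large-sieve weights in \cite{HT2} and \cite{PT}. Gaussian kernels are used as in Pintz's method (see \cite{RP}). Away from $\sigma=1$ we use Huxley's subdivision \cite{Hux} and a reflection argument of the kind in \cite{Jut}.

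Section 2 collects preliminary lemmas, and Section 3 detects the zeroes. Theorem \ref{uniform} is proved in Section 4. Theorems \ref{main}, \ref{one} and \ref{general} follow in Section 5, and Theorem \ref{sharp} is proved in Section 6.

\begin{notation}
We write $d=mm'$ and $t=\Im(s)$. The symbol $\int_{(y)}$ denotes an integral upwards along the line $\Re(w)=y$, and in such integrals $v=\Im(w)$.
\end{notation}

\section{Preliminaries}

We first record the facts about Rankin--Selberg $L$-functions that we need.

\begin{lemma}\label{facts}
Let $F,A,B$ be as in \eqref{RS}, let $Q=Q_\pi^{m'}Q_{\pi'}^m$, and let $\vt>0$. The following hold, with implied constants depending at most on $m$ and $m'$, and in {\rm(c)} and {\rm(d)} also on $\vt$.

{\rm(a)} The triple is dominated, and its members are regular to every depth. Also $|f(n)|\le dn$, and $1/F(s)\ll1$ for $\Re(s)\ge2$.

{\rm(b)} For $x>0$ we have $-\frac{A'}{A}(1+x)\le\frac1x+m\log Q_\pi+O(1)$, and similarly for $B$.

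{\rm(c)} $F(it)\ll(Q(1+|t|)^d)^{1/2+\vt}$.

{\rm(d)} In the strip $-1/\vt\le\Re(s)\le1/(m^2+2)$ we have $F(s)=\chi(s)\overline{F(1-\bar s)}$, where $\chi$ is holomorphic and $\chi(s)\ll(Q(1+|t|)^d)^{1/2-\Re(s)}$.

{\rm(e)} $N_F(0,[t,t+1])\ll\log(Q(2+|t|))$.
\end{lemma}

\begin{proof}
The continuation, the functional equation and the following bounds are in \cite[Section 2]{ST}. The local parameters of $F$ satisfy
\begin{equation}\label{LRS}
\log_p|\alpha(p)|\le1-\frac1{m^2+1}-\frac1{m'^2+1},\qquad -\Re(\mu)\le1-\frac1{m^2+1}-\frac1{m'^2+1},
\end{equation}
and its analytic conductor is $O(Q)$. The inequality $|f|^2\le ab$ is \cite[Lemma 2.2]{ST}, due to Brumley at the ramified primes. The last two claims of (a) follow from \eqref{LRS}. Part (b) is \cite[Lemmas 2.1 and 2.3]{ST}. Part (c) is the convexity bound, which rests on work of Li \cite{Li}; see \cite[Lemma 2.1]{Jiang}.

In (d), $\chi(s)$ is a number of modulus $1$ times $q^{1/2-s}\prod_\mu\Gamma_{\mathbb R}(1-s+\bar\mu)/\Gamma_{\mathbb R}(s+\mu)$, where $q$ is the conductor. By \eqref{LRS} we have $\Re(1-s+\bar\mu)\gg1$ in the strip, so the claim follows from Stirling's formula. For (e) see \cite[Proposition 5.7]{IK} and \cite[Section 3]{ST}.
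\end{proof}

Taking $\pi'=\tilde\pi$, we see that the statements about $F$ apply to $A$ as well. The next lemma is a form of convexity that loses nothing as $x\to0$.

\begin{lemma}\label{ratio}
Let $\Phi$ be a member of a dominated triple, regular to depth $\xi\le1$. Suppose that $|\Phi(1-\xi+it)|\le C_1(1+|t|)^{\kappa\xi}$ with $\kappa>0$, and that $|\Phi(s)|\ge1/C_2$ for $\Re(s)\ge1+\xi$. Then, for $0<x\le\xi$ and $T\ge1$,
\[
|\Phi(1-x+it)|\le\left((C_1C_2)^{1/\xi}(3T)^\kappa\right)^x(1+|t|/T)^{\kappa x}\,|\Phi(1+x+it)|.
\]
\end{lemma}

\begin{proof}
For $h>0$ put
\[
G(s)=\frac{(s-1)\Phi(s)}{(1+2h-s)\,\overline{\Phi(2+2h-\bar s)}}.
\]
In the strip $1-\xi\le\Re(s)\le1+h$ the denominator is holomorphic and bounded away from zero. So $G$ is holomorphic there and has polynomial growth. On the right edge $|G(s)|=1$, and on the left edge $|G(s)|\le C_1C_2(\sqrt2\,|s+1|)^{\kappa\xi}$. Rademacher's Phragm\'en--Lindel\"of theorem \cite[Theorem 2]{Rad} gives
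\[
|G(1-x+it)|\le\left(C_1C_2(3(1+|t|))^{\kappa\xi}\right)^{(x+h)/(\xi+h)}.
\]
Now let $h\to0$, and use $1+|t|\le T(1+|t|/T)$.
\end{proof}

The last lemma of this section replaces the zero-free region used in \cite{AT}, and is needed only for Theorem \ref{one}. It is the argument of Landau and Page; compare the version in \cite{Th}.

\begin{lemma}\label{page}
If $T\ge T_0(\pi,\pi')$, then $N_{\pi\times\pi'}\bigl(1-1/(400d\log T),T\bigr)\le1$.
\end{lemma}

\begin{proof}
By symmetry assume $m\le m'$. Put $\mathcal L=d\log T$ and $x=1/(20\mathcal L)$. For $s=1+x+it$ with $|t|\le2T$, the Hadamard factorisation \cite[Theorem 5.6]{IK} and Stirling's formula give
\begin{equation}\label{hadamard}
\Re\frac{F'}F(s)\ge\sum_\rho\Re\frac1{s-\rho}-r_0\,\Re\frac1{s-1}-\frac{\mathcal L}2-O_{\pi,\pi'}(1).
\end{equation}
Here $\rho$ runs over the non-trivial zeroes, the terms of the sum are positive, and $r_0\in\{0,1\}$ is the order of the pole at $s=1$. Since $m^2\le d$, the same holds for $A$ with $r_0=1$.

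Suppose that $F$ has zeroes $\rho_j=\beta_j+i\gamma_j$ $(j=1,2)$, equal only in the case of a multiple zero, with $\beta_j\ge1-x/20$ and $|\gamma_j|\le T$. For large $T$ they are non-trivial. If $r_0=1$ they avoid a fixed neighbourhood of $1$, so the polar term in \eqref{hadamard} is $O(1)$ at $t=\gamma_j$. Put
\[
h=\frac{x^2}{x^2+(\gamma_1-\gamma_2)^2},\qquad S=x\sum_{j=1}^2\Re\frac{F'}F(1+x+i\gamma_j).
\]
Keeping only $\rho_1$ and $\rho_2$ in \eqref{hadamard}, we get $S\ge2(1+h)/1.05-0.1\ge1.8(1+h)$. On the other hand, the Cauchy--Schwarz inequality and \eqref{hadamard} for $A$ give
\[
S^2\le\left(x\sum_n\frac{b(n)\log n}{n^{1+x}}\right)\left(x\sum_n\frac{a(n)\log n}{n^{1+x}}\,|n^{-i\gamma_1}+n^{-i\gamma_2}|^2\right)\le1.05\cdot2(1+h+0.1).
\]
Hence $3.24(1+h)^2\le2.31(1+h)$, which is false.
\end{proof}

\section{A zero detection lemma}\label{detect}

\subsection{Hypotheses}\label{hyp}
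Fix $0<\vt\le1/100$, $M\ge2$, and
\[
K\ge K_0(\vt,M)=\bigl(6\log(4/\vt)+M+6\bigr)/\vt.
\]
Let $\lambda_0$ be a constant that is sufficiently large in terms of $\vt$, $M$ and $K$. Let $0<\xi\le1$. For $W,T\ge1$ we say that $\Phi$ \emph{has size $(W,T)$} if
\[
|\Phi(1-x+it)|\le W^x(1+|t|/T)^M\,|\Phi(1+x+it)|\qquad(0<x\le\xi,\ t\in\mathbb R).
\]
This property persists when $W$ is increased. Let $(F,A,B)$ be a dominated triple, let $W\ge3$ and $T\ge1$, and assume the following.

\smallskip
(H1) $F$ and $A$ are regular to depth $\xi$, and $F$ has size $(W,T)$.

(H2) For $0<x\le\xi$,
\[
-\frac{A'}A(1+x)\le M\left(\frac1x+\frac{\log W}{\lambda_0}\right),\qquad-\frac{B'}B(1+x)\le M\left(\frac1x+\log W\right).
\]

We consider zeroes with $\beta\ge1-\delta$, where
\begin{equation}\label{delta}
0<\delta\le\xi/3,\qquad\lambda:=\delta\log W\ge\lambda_0.
\end{equation}
The notation $G_1\lesssim G_2$ means that $|G_1|\le\exp(C\lambda/\sqrt{\lambda_0})\,G_2$, where $C$ depends on $\vt,M,K$ but not on $\lambda_0$ or $\xi$. Since $\lambda/\sqrt{\lambda_0}\ge\sqrt\lambda$, this absorbs constants and fixed powers of $\lambda$. Since $\lambda_0$ is large, the implied factor is at most $e^{\vt\lambda/2}=W^{\vt\delta/2}$.

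\subsection{The sifted series}
Put $z=e^{K/\delta}$ and
\[
F_z(s)=F(s)\exp\Bigl(-\sum_{n\le z}f(n)n^{-s}\Bigr),
\]
and define $A_z$ and $B_z$ in the same way. The functions $F_z$ and $F$ have the same zeroes. Let $f_z(n)$, $a_z(n)$, $b_z(n)$ and $\mu_z(n)$ be the Dirichlet coefficients of $F_z$, $A_z$, $B_z$ and $1/F_z$. Let $\nu_k(n)$ be those of $\exp(k\sum_{n>z}|f(n)|n^{-s})$, so that
\[
\nu_k(n)=\sum_{j\ge0}\frac{k^j}{j!}\sum_{\substack{n_1\cdots n_j=n\\ n_1,\dots,n_j>z}}|f(n_1)\cdots f(n_j)|.
\]
Clearly $|f_z|,|\mu_z|\le\nu_1\le\nu_2$. Only $j\le\log n/\log z$ contributes to the sum, and so the Cauchy--Schwarz inequality gives
\begin{equation}\label{divisor}
\nu_k(n)\le k^{\log n/\log z}\sqrt{a_z(n)b_z(n)}.
\end{equation}

\begin{lemma}\label{sifted}
{\rm(a)} For $\Re(s)\ge1+\delta/K$, each of $F_z(s)^{\pm1}$, $A_z(s)$ and $\sum\nu_2(n)n^{-s}$ is $\lesssim1$. Also $B_z(1+\delta/K)\le e^{M(1+\lambda/K)}$.

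{\rm(b)} If $\delta/K\le x\le\min\{K\delta,\xi\}$ and $\Re(s)\ge1-x$, then
\[
\frac{s-1}{s-1+2x}\,F_z(s)\lesssim W^x(1+|t|/T)^M.
\]
In particular $\Res_{s=1}F_z(s)\lesssim\delta W^{\delta/K}$. If $A$ has size $(V,H)$, the same bounds hold for $A_z$ with $V,H$ in place of $W,T$.
\end{lemma}

\begin{proof}
Put $x_0=\delta/K=1/\log z$. By (H2) and \eqref{delta},
\[
x_0\sum_n\frac{a(n)\log n}{n^{1+x_0}}\le\frac{2M\lambda}{\lambda_0},\qquad x_0\sum_n\frac{b(n)\log n}{n^{1+x_0}}\le M\Bigl(1+\frac\lambda K\Bigr)\le2M\lambda.
\]
Hence, for $g=a$ and (by the Cauchy--Schwarz inequality) for $g=|f|$,
\begin{equation}\label{mertens}
x_0\sum_n\frac{g(n)\log n}{n^{1+x_0}}\le\frac{2M\lambda}{\sqrt{\lambda_0}}.
\end{equation}
Part (a) follows, because $x_0\log n>1$ for $n>z$.

For $n\le z$ we have $n^{x_0}\le e$ and $n^x-n^{-x}\le2xz^x\log n\le2K^2e^{K^2}x_0\log n$. So (H1), \eqref{mertens} and (a) give
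\begin{align*}
|F_z(1-x+it)|&\le W^x(1+|t|/T)^M|F_z(1+x+it)|\exp\Bigl(\sum_{n\le z}\frac{|f(n)|}n(n^x-n^{-x})\Bigr)\\
&\lesssim W^x(1+|t|/T)^M.
\end{align*}
The factor $(s-1)/(s-1+2x)$ has modulus $1$ on the line $\Re(s)=1-x$, and modulus at most $1$ to its right. Thus (b) holds on this line, and by (a) it holds for $\Re(s)\ge1+x$. In between, divide by $(1+s/T)^M$ and apply the Phragm\'en--Lindel\"of principle. For the residue take $s=1$ and $x=x_0$. The proof for $A_z$ is the same.
\end{proof}

As a consequence we obtain a form of Linnik's density lemma.

\begin{lemma}\label{density}
If $|t_0|\le T$, then $N_F(1-\delta,[t_0-\delta,t_0+\delta])\ll\lambda$.
\end{lemma}

\begin{proof}
Let $G(s)=(s-1)F_z(s)/(s-1+6\delta)$ and $s_0=1+\delta+it_0$. By Lemma \ref{sifted} with $x=3\delta$, we have $1/G(s_0)\lesssim1$, and $G(s)\lesssim e^{3\lambda}$ for $|s-s_0|\le4\delta$. The zeroes in question lie in $|s-s_0|\le\sqrt5\,\delta$, so Jensen's formula gives the result.
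\end{proof}

\subsection{Detecting the zeroes}
Put $X=W^\vt$ and $Y=W^{1+9\vt}$. By a \emph{block of length $N$} we mean a Dirichlet polynomial
\[
P(s)=\sum_{N<n\le Ne^{1/\delta}}c(n)n^{-s},\qquad|c(n)|\le\nu_2(n),\qquad X\le N\le XY.
\]
Our mollifier is $D(s)=\sum_{n\le X}\mu_z(n)n^{-s}$. By Lemma \ref{sifted}(a),
\begin{equation}\label{mollifier}
D(s)\lesssim X^{1+\delta-\Re(s)}\qquad(\Re(s)\le1).
\end{equation}
Call a zero $\rho=\beta+i\gamma$ of $F$ \emph{relevant} if $\beta\ge1-\delta$ and $\lambda\delta\le|\gamma|\le T$. By Lemma \ref{density}, only $O(\lambda^2)$ of the zeroes counted by $N_F(1-\delta,T)$ are not relevant. For relevant $\rho$ put
\[
J(\rho)=\frac1{2\pi i}\int_{(1)}F_z(\rho+w)D(\rho+w)Y^we^{(w/\delta)^2}\frac{dw}w.
\]
The integrand is regular at $w=0$. By Lemma \ref{sifted}(b) and \eqref{mollifier}, its residue at $w=1-\rho$ is
\begin{equation}\label{residue}
\lesssim\frac{\delta}{|\gamma|}(WXY)^\delta e^{-(\gamma/\delta)^2}\le e^{3\lambda-\lambda^2}\le e^{-\lambda}.
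\end{equation}

\begin{lemma}[\bf Zero detection]\label{detection}
There is a set of at most $3\lambda$ blocks with the following property. If $\rho$ is relevant and $|J(\rho)|\le1/8$, then $|P(\rho)|\ge1/(12\lambda)$ for some $P$ in the set. Moreover, if $K\delta\le\xi$, then $|J(\rho)|\le1/8$ for every relevant $\rho$.
\end{lemma}

\begin{proof}
We have $F_z(s)D(s)=1+\sum_{n>X}c(n)n^{-s}$ with $|c(n)|\le\nu_2(n)$. Therefore
\[
J(\rho)=\Omega(-\log Y)+\sum_{n>X}\frac{c(n)}{n^\rho}\,\Omega\Bigl(\log\frac nY\Bigr),
\]
where
\[
\Omega(u)=\frac1{2\pi i}\int_{(1)}e^{-uw+(w/\delta)^2}\frac{dw}w=\frac1{\sqrt\pi}\int_{\delta u/2}^\infty e^{-y^2}\,dy.
\]
Thus $\Omega(-\log Y)\ge1/2$, $0\le\Omega\le1$, and $\Omega(u)\le e^{-\delta^2u^2/4}$ for $u\ge0$. By Lemma \ref{sifted}(a), the terms with $n>XY$ contribute
\[
\lesssim\sup_{n>XY}n^{2\delta}\,\Omega\Bigl(\log\frac nY\Bigr)\le Y^{2\delta}\sup_{y\ge\vt\lambda}e^{2y-y^2/4}\le e^{3\lambda-\vt^2\lambda^2/4},
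\]
and hence at most $1/8$. If $|J(\rho)|\le1/8$, the sum over $X<n\le XY$ therefore has modulus at least $1/4$. This sum splits into at most $3\lambda$ blocks that do not depend on $\rho$, which proves the first claim.

Now let $K\delta\le\xi$, and move the contour to $\Re(\rho+w)=1-K\delta$. There $-K\delta\le\Re(w)\le-(K-1)\delta$, so $|e^{(w/\delta)^2}/w|\le e^{K^2}\delta^{-1}e^{-(v/\delta)^2}$. By Lemma \ref{sifted}(b) and \eqref{mollifier}, the new integral is
\[
\lesssim W^{K\delta}X^{(K+1)\delta}Y^{-(K-1)\delta}=e^{(1+10\vt-8\vt K)\lambda}\le e^{-\lambda}.
\]
With \eqref{residue} this gives $J(\rho)\lesssim e^{-\lambda}$, and the second claim follows.
\end{proof}

\section{Proof of the log-free density theorem}

\subsection{Large values of a block}
We keep the hypotheses and notation of Section \ref{detect}.

\begin{lemma}\label{large}
Let $P$ be a block of length $N$, let $k\le2/\vt$ be a positive integer, and put $U=N^k$. Suppose that $A$ has size $(V,H)$, where $1\le V\le U\le W^3$. Let $s_1,\dots,s_R$ have real parts in $[1-\delta,1]$, and imaginary parts $t_r$ with $\delta\le|t_r-t_{r'}|\le H$ for $r\ne r'$. If $|P(s_r)|\ge1/(12\lambda)$ for all $r$, then
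\[
R^2\lesssim W^{\vt\delta}U^{2\delta}\bigl(R+R^2(V/U)^x\bigr),\qquad x=\min\{K\delta,\xi\}.
\]
\end{lemma}

\begin{proof}
The coefficients of $P^k$ are bounded by $\nu_{2k}(n)$ and supported on $U<n\le Ue^{k/\delta}$. In this range
\[
\frac{\log n}{\log z}\le\frac{3\lambda+k}K,\qquad\phi(n):=\exp\Bigl(-\frac{\delta^2}4\log^2\frac nU\Bigr)\ge e^{-k^2/4}.
\]
By Lemma \ref{sifted}(a), the sum of $b_z(n)/n$ over the range is at most $e^{(3\lambda+k)/K+M(1+\lambda/K)}$. Choose $\eta_r$ of modulus $1$ with $\eta_rP(s_r)^k=|P(s_r)|^k$. Then \eqref{divisor} and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
R^2\lesssim\Bigl(\sum_r\eta_rP(s_r)^k\Bigr)^2\lesssim e^{(6\log(2k)+3+M)\lambda/K}\sum_{n\ge1}a_z(n)\,n\,\phi(n)\Bigl|\sum_r\eta_rn^{-s_r}\Bigr|^2.
\end{equation}

Expand the square. For a pair $r,r'$ put $s=s_r+\bar s_{r'}-1$, so that $1-2\delta\le\Re(s)\le1$. The corresponding sum is
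\[
\sum_{n\ge1}\frac{a_z(n)\phi(n)}{n^s}=\frac{2\sqrt\pi}\delta\cdot\frac1{2\pi i}\int_{(1)}A_z(s+w)U^we^{(w/\delta)^2}\,dw.
\]
Move the contour to $\Re(s+w)=1-x$, where $-K\delta\le\Re(w)\le2\delta-x<0$. By Lemma \ref{sifted}(b), the pole at $w=1-s$ contributes $\lesssim V^{\delta/K}U^{2\delta}e^{-(t_r-t_{r'})^2/\delta^2}$, and the new integral contributes
\[
\lesssim V^xU^{2\delta-x}\,\frac1\delta\int_{\mathbb R}(2+|v|)^Me^{-(v/\delta)^2}\,dv\lesssim U^{2\delta}(V/U)^x.
\]
The $t_r$ are $\delta$-separated and $V^{\delta/K}\le e^{3\lambda/K}$. So the last sum in \eqref{CS} is
\[
\lesssim e^{3\lambda/K}U^{2\delta}\bigl(R+R^2(V/U)^x\bigr).
\]
The lemma follows, since $6\log(2k)+M+6\le\vt K$.
\end{proof}

\subsection{Zeroes close to the line $\Re(s)=1$}

\begin{proposition}\label{near}
Take $K=K_0(\vt,M)$, and assume {\rm(H1)} and {\rm(H2)}. Suppose that $\log W\ge K\lambda_0/\xi$ and that $A$ has size $(W^{1/2},H)$. If $I\subset[-T,T]$ has length at most $H$ and $0\le\delta\le\xi/K$, then
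\[
N_F(1-\delta,I)\ll_{\vt,M}W^{(2+22\vt)\delta}.
\]
\end{proposition}

\begin{proof}
The left side is non-decreasing in $\delta$, so the case $\delta\log W<\lambda_0$ follows from the case $\delta\log W=\lambda_0$. We may therefore assume \eqref{delta}.

Among the relevant zeroes with $\gamma\in I$, choose a maximal set with $\delta$-separated ordinates. By Lemmas \ref{density} and \ref{detection}, there is a block $P$ such that $|P(\rho)|\ge1/(12\lambda)$ at $R$ of these zeroes, where
\begin{equation}\label{count}
N_F(1-\delta,I)\ll\lambda^2(1+R).
\end{equation}
Let $N$ be the length of $P$, and let $k$ be least with $U=N^k\ge W^{1/2+\vt}$. Then $k\le2/\vt$. If $k=1$ then $U\le XY$, and otherwise $U=N^{k-1}N<W^{1+2\vt}$. In both cases $U\le W^{1+10\vt}$. Lemma \ref{large}, in which $x=K\delta$, gives
\[
R^2\lesssim W^{(2+21\vt)\delta}\bigl(R+R^2W^{-\vt K\delta}\bigr).
\]
Since $\vt K\ge6$, the second term contributes at most $R^2/2$. Hence $R\lesssim W^{(2+21\vt)\delta}$, and \eqref{count} completes the proof.
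\end{proof}

\subsection{Set up for Rankin--Selberg $L$-functions}\label{setup}
For the rest of this section the triple is \eqref{RS}, $\xi=1$, and $M\ge\max\{d,m^2\}$ is sufficiently large in terms of $m$ and $m'$. All constants may now depend on $m$ and $m'$. For $\alpha>0$ put
\begin{equation}\label{Wdef}
Z(\alpha)=Q_\pi^{C_0}+Q_{\pi'}^mT^d+H^\alpha,\qquad W=Z(\alpha)^{1/2+2\vt},
\end{equation}
where $C_0$ is sufficiently large in terms of $m,m',\vt,K$ and $\lambda_0$. Since $Q_\pi\ge2$, we have $\log W\ge K\lambda_0$. Moreover $Z(\alpha)^{\vt/2}$ exceeds any given constant multiple of $Q_\pi^{m'+2m}$.

Now (H2) follows from Lemma \ref{facts}(b). Lemma \ref{ratio} and Lemma \ref{facts}(a),(c) give (H1), and also show that
\begin{equation}\label{sizeA}
A\text{ has size }\bigl(Z(\alpha)^{\vt/2}H_0^{m^2(1/2+\vt)},\,H_0\bigr)\text{ for every }H_0\ge1.
\end{equation}

We may suppose that $\eps\le1$. Put
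\[
\vt_1=\eps/100,\qquad\eta=\min\{1/K_0(\vt_1,M),\ \vt_1/m^2\},\qquad\delta=1-\sigma.
\]
We must show that
\begin{equation}\label{goal}
N_F(\sigma,I)\ll Z(\alpha_m(\sigma))^{(1+\eps)\delta}.
\end{equation}

If $\delta\le\eta$, take $\vt=\vt_1$ and $\alpha=2m^2$. By \eqref{sizeA}, $A$ has size $(W^{1/2},H)$. Proposition \ref{near} then gives $N_F(\sigma,I)\ll Z(2m^2)^{(1+16\vt_1)\delta}$. This implies \eqref{goal}, because $2m^2\le(1+\vt_1)\alpha_m(\sigma)$.

If $\delta\ge1/(m^2+2)$, then $\alpha_m(\sigma)\delta\ge1$, and \eqref{goal} follows from Lemma \ref{facts}(e).

\subsection{The remaining range}
It remains to treat $\eta\le\delta\le1/(m^2+2)$. We now take
\[
\vt=\vt_1\eta,\qquad K=\max\{K_0(\vt,M),1/\eta\},\qquad\alpha=\alpha_m(\sigma)
\]
in \eqref{Wdef}. Then $K\delta\ge1$, so \eqref{delta} holds, $\log W\le K\lambda$, and $z\le e^{K^2}$. The last part of Lemma \ref{detection} is no longer available, and we use the functional equation in its place.

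\begin{lemma}\label{reflection}
There is a set of at most $6\lambda$ blocks with the following property. For each relevant zero $\rho$ there are a block $P$ in the set and a point $s$ such that
\[
1-\delta\le\Re(s)\le1,\qquad|\Im(s)-\gamma|\le\log W,\qquad|P(s)|\ge1/(12\lambda).
\]
\end{lemma}

\begin{proof}
Since $z\le e^{K^2}$ and $|f(n)|\le dn$, the sum $\sum_{n\le z}f(n)n^{-s}$ is $O(1)$ for $\Re(s)\ge-1/\vt$. By Lemma \ref{facts}(d), for $-1/\vt\le\Re(s)\le\delta$ we therefore have
\[
F_z(s)=\chi_z(s)\overline{F_z(1-\bar s)},\qquad\chi_z(s)\ll\bigl(W^2(1+|t|/T)^d\bigr)^{1/2-\Re(s)},
\]
with $\chi_z$ holomorphic. Let $S(s)=\sum_{n\le W}f_z(n)n^{-s}$. The terms with $n>X$ form at most $3\lambda$ blocks, which we add to those of Lemma \ref{detection}. If one of the new blocks has modulus at least $1$ at a point $1-\delta+i(\gamma+v)$ with $|v|\le\log W$, we are done. Assume that none does. By Lemma \ref{detection} it is enough to show that $|J(\rho)|\le1/8$.

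Put $y=1/\vt$. Move the contour in $J(\rho)$ to $\Re(\rho+w)=-y$, collecting the residue \eqref{residue}. Apply the functional equation, and split the resulting Dirichlet series at $n=W$. By Lemma \ref{sifted}(a) and \eqref{mollifier}, the terms with $n>W$ contribute
\[
\lesssim W^{1+2y}\,W^{\delta-y}\,X^{1+\delta+y}\,Y^{-y}=W^{(1+\delta)(1+\vt)-8}\le W^{-6}.
\]
For the terms with $n\le W$, move the contour back to $\Re(\rho+w)=\delta$. There $\Re(w)\le2\delta-1\le-1/3$, so no pole is crossed. These terms contribute
\[
\lesssim W^{1-2\delta}XY^{2\delta-1}\int_{\mathbb R}|S(1-\delta+i(\gamma+v))|\,(2+|v|)^de^{-(v/\delta)^2}\,dv.
\]
The factor in front is $X^{1-9(1-2\delta)}\le X^{-2}$. For $|v|\le\log W$, our assumption and Lemma \ref{sifted}(a) give $S\lesssim X^{2\delta}+3\lambda\lesssim X$. For larger $|v|$ the trivial bound $S\lesssim W^{2\delta}$ suffices. So the integral is $\lesssim X$, and
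\[
J(\rho)\lesssim e^{-\lambda}+W^{-6}+X^{-1}\le3e^{-\vt\lambda}.
\]
Hence $|J(\rho)|\le1/8$.
\end{proof}

Among the relevant zeroes with $\gamma\in I$, choose a maximal set with ordinates separated by $3\log W$. Lemmas \ref{density} and \ref{reflection} give a block $P$, of length $N$ say, and points $s_1,\dots,s_R$ with $|P(s_r)|\ge1/(12\lambda)$, such that
\[
N_F(\sigma,I)\lesssim1+R.
\]
The real parts of the points lie in $[1-\delta,1]$. Their imaginary parts are $1$-separated and lie in an interval of length $H+2\log W$.

Put $\omega=2(1-2\delta)/m^2$ and $U_0=H^{\alpha_m(\sigma)/4}$. Then
\begin{equation}\label{U0}
2\delta\le\omega\le2,\qquad U_0^{\omega+2\delta}=H,\qquad U_0^2\le W.
\end{equation}
Let $k\ge1$ be least with $U=N^k\ge U_0$. As before, $k\le2/\vt$ and $U\le\max\{N,U_0^2\}\le W^{1+10\vt}$. Define $V$ and $H_0$ by
\[
V=W^{\vt}H_0^{m^2(1/2+\vt)}=U^{1-2\delta}W^{-\vt}.
\]
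Suppose that $R_0$ of the points have imaginary parts in some interval of length $H_0$. If $H_0<1$, then $R_0\le1$. Otherwise $A$ has size $(V,H_0)$ by \eqref{sizeA}, and Lemma \ref{large}, in which $x=1$, gives
\[
R_0^2\lesssim W^{\vt\delta}U^{2\delta}R_0+W^{\vt\delta-\vt}R_0^2.
\]
As $W^{\vt\delta-\vt}\le e^{-2\vt\lambda}$, the last term can be absorbed on the left. In either case $R_0\lesssim W^\vt U^{2\delta}$.

Now $1/H_0\le W^{4\vt}U^{-\omega/(1+2\vt)}\le W^{9\vt}U^{-\omega}$. Summing over intervals of length $H_0$, we obtain
\[
R\lesssim W^\vt U^{2\delta}(1+H/H_0)\le W^{10\vt}\bigl(U^{2\delta}+HU^{2\delta-\omega}\bigr).
\]
Here $U^{2\delta}\le W^{2\delta+7\vt}$, and \eqref{U0} gives $HU^{2\delta-\omega}\le HU_0^{2\delta-\omega}=U_0^{4\delta}\le W^{2\delta}$. Therefore
\[
N_F(\sigma,I)\ll W^{2\delta+18\vt}\le W^{(2+18\vt_1)\delta}.
\]
This implies \eqref{goal}. Taking the larger of the two values of $C_0$, we obtain Theorem \ref{uniform}.\qed

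\section{Applications}

\begin{proof}[Proof of Theorem \ref{main}]
Since $c\ge4$, the range $\sigma<1/2$ is covered by Lemma \ref{facts}(e). For $\sigma\ge1/2$, Theorem \ref{uniform} with $H=2T$ gives the exponent $\max\{mm',2m^2\}$. This equals $c$ unless $m=2$ and $m'\in\{2,3\}$.

In those two cases, Ramakrishnan \cite{Ram} and Kim and Shahidi \cite{KS} proved that $L(s,\pi\times\pi')$ is a product of standard $L$-functions of unitary cuspidal representations of groups ${\rm GL}_{n_j}$, with $\sum n_j=2m'$. After a fixed vertical shift, we apply Theorem \ref{uniform} to each factor, with the trivial representation of ${\rm GL}_1$ in the first place. The resulting exponent is $\max\{n_j,2/\sigma\}\le2m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Lemma \ref{ratio} to $F$ and to $A$. Then decrease $\xi$ so that $\kappa\xi,\kappa_0\xi\le2$, and so that $-A'/A$ and $-B'/B$ are at most $2/x$ at $1+x$ for $0<x\le\xi$. This is possible because $A$ and $B$ have at most simple poles at $1$. Take
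\[
M=2,\qquad\vt=\min\{\eps,1\}/100,\qquad W=T^{(1+\vt)\max\{\kappa,2\kappa_0\}}.
\]
For large $T$, the function $F$ has size $(W,T)$, the function $A$ has size $(W^{1/2},2T)$, and the other hypotheses of Proposition \ref{near} hold. The result follows with $\eta=\xi/K_0(\vt,2)$, and the implied constant depends only on $\vt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Assume $m\le m'$, so that the triple \eqref{RS} has type $(d,d)$. By Theorem \ref{general} with $\eps=1/4$, there is an absolute constant $C\ge1$ such that
\begin{equation}\label{five}
N_{\pi\times\pi'}(\sigma,T)\le C\,T^{5d(1-\sigma)}
\end{equation}
for $\sigma\ge1-\eta$ and $T\ge T_0$. After increasing $T_0$, the same bound holds for $\sigma<1-\eta$. For $\sigma\ge1/2$ this follows from Theorem \ref{uniform}, since $\alpha_m(\sigma)\le4d$, and for $\sigma<1/2$ from Lemma \ref{facts}(e).

If $d(1-\sigma)\log T\ge1/400$, then $C\le T^{400(\log C)d(1-\sigma)}$, and \eqref{five} gives the theorem with $c_1=5+400\log C$. Otherwise $N_{\pi\times\pi'}(\sigma,T)\le1$ by Lemma \ref{page}.
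\end{proof}

\section{Sharpness of the exponent}

We prove Theorem \ref{sharp}. Zeroes are inserted by an infinite product, following Diamond, Montgomery and Vorhauer \cite{DMV}. Broucke and Debruyne \cite[Appendix A]{BD} used such products to limit density estimates for Beurling primes. Here the coefficients of the product come from perfect difference sets or from Gauss sums, and the result is transferred to the ordinary primes.

If $c<4\kappa_0$, put $r=4$ and choose $\kappa_1<\kappa_0$ with $c<r\kappa_1$. Otherwise put $r=2$ and choose $\kappa_1<\kappa$ with $c<r\kappa_1$.

\subsection{Trigonometric polynomials}

\begin{lemma}\label{trig}
For infinitely many $q$ there are numbers $c_h$ $(0<|h|<q)$, with $|c_h|\le1$ and with $|c_h|\asymp q^{-1/r}$ for $1\le h\le q/2$, such that the polynomials $g_k(y)=\sum_hc_h^ke^{ihy}$ are real and satisfy
\[
g_1\ge-1,\qquad|g_k|\le1\quad(k\ge2).
\]
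If $r=2$, then also $|g_1|\le1$.
\end{lemma}

\begin{proof}
For a real function $\phi$ on $\mathbb Z/q\mathbb Z$, put $\hat\phi(h)=\sum_j\phi(j)e^{-2\pi ihj/q}$ and $c_h=(1-|h|/q)\hat\phi(h)$. Let $\Phi_k(y)=\sum_{|h|<q}(1-|h|/q)^ke^{ihy}$. This is a convolution power of the Fej\'er kernel, so it is non-negative. Also
\[
\sum_{j\bmod q}\Phi_k(y-2\pi j/q)=q,\qquad\hat\phi(0)^k+g_k(y)=\sum_{j\bmod q}\phi^{*k}(j)\,\Phi_k(y-2\pi j/q).
\]

For $r=2$, let $q$ be an odd prime and let $q\phi$ be the Legendre symbol. Then $\hat\phi(0)=0$, $|\hat\phi(h)|=q^{-1/2}$ for $h\ne0$, and $|\phi^{*k}|\le1/q$ for all $k\ge1$.

For $r=4$, let $q=\ell^2+\ell+1$ with $\ell$ prime. By Singer's theorem \cite{Singer} there is a set $\mathcal S$ of $\ell+1$ residues such that each non-zero residue is a difference of two elements of $\mathcal S$ in exactly one way. Let $\phi=1_{\mathcal S}/(\ell+1)$. Then $\phi\ge0$, $\hat\phi(0)=1$, and $|\hat\phi(h)|=\sqrt\ell/(\ell+1)$ for $h\ne0$. Each residue is the sum of at most two ordered pairs from $\mathcal S$, so $0\le\phi^{*k}\le2/q$ for $k\ge2$.

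In both cases the claims follow from the two identities above.
\end{proof}

\subsection{The Euler product}
Let $\max\{\Theta,1/2\}<\Theta'<1$. Our hypothesis gives $\zeta(s)\ll_\eps|t|^\eps$ and $\zeta'(s)/\zeta(s)\ll\log|t|$ for $\Re(s)\ge\Theta'$ and $|t|\ge2$, by the argument of \cite[\S14.2]{Tit}. Perron's formula then gives, for $y\ge1$ and real $\tau$,
\[
\Delta(y,\tau):=\sum_{p\le y}p^{-i\tau}\log p-\int_1^yu^{-i\tau}\,du\ll y^{\Theta'}\log^2\bigl(y(|\tau|+2)\bigr).
\]
Interpolating with the trivial bound $\Delta\ll y$, we find a small $\xi>0$, with $\kappa\xi\le1/4$ and $1-2\xi>\Theta'$, such that
\begin{equation}\label{Delta}
\Delta(y,\tau)\ll y^{1-4\xi}\sqrt{\log(|\tau|+2)}.
\end{equation}

For $j\ge1$ take $q_j\ge e^j$, with $c_{j,h}$ and $g_{j,k}$ as in Lemma \ref{trig}. Choose $T_j\ge\exp\exp q_j$ such that $T_{j+1}\ge2q_jT_j$ and $U_j:=\kappa_1\log T_j\ge1$. Put
\[
\theta_j=\frac1{4j^2},\qquad w_j=\frac{\theta_j}{U_j}\,1_{[U_j/2,U_j]},\qquad G_j(s)=\int w_j(u)e^{(1-s)u}\,du,
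\]
\[
\Pi(s)=\prod_{j\ge1}\ \prod_{0<|h|<q_j}\bigl(1+c_{j,h}G_j(s-ihT_j)\bigr).
\]
Let $\Re(s)\ge1-2\xi$. At most one pair $(j,h)$ has $|t-hT_j|<T_j/2$. For that pair $T_j\le2|t|$, and the factor is at most $1+T_j^{\kappa_1\max\{0,1-\Re(s)\}}$ in modulus. For every other pair $|G_j(s-ihT_j)|\le T_j^{-1/2}$, and $\sum q_jT_j^{-1/2}$ converges. So $\Pi$ is holomorphic for $\Re(s)>1-2\xi$, and
\begin{equation}\label{Pi}
\Pi(s)\ll(1+|t|)^{\kappa_1\xi}\qquad(\Re(s)\ge1-\xi).
\end{equation}

For $\Re(s)>1$ we expand the logarithm of each factor. The resulting sums converge absolutely, and give
\[
\log\Pi(s)=\int_0^\infty\psi(u)e^{(1-s)u}\,du,\qquad\psi(u)=\sum_{j,k\ge1}\frac{(-1)^{k-1}}k\,w_j^{*k}(u)\,g_{j,k}(T_ju).
\]
Put
\[
e(p)=\psi(\log p)\log p,\qquad E(s)=\exp\sum_pe(p)p^{-s}.
\]
The function $w_j^{*k}$ is supported on $[kU_j/2,kU_j]$, and $0\le uw_j^{*k}(u)/k\le\theta_j^k$. Since $\sum_{j,k}\theta_j^k<1$, Lemma \ref{trig} gives $e(p)\ge-1$, and $|e(p)|\le1$ if $r=2$. Only those $j$ with $U_j\le2\log p$ contribute to $e(p)$, and for them $|g_{j,1}|\le2q_j\ll\log\log3p$. Thus $e(p)\ll\log\log3p$.

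Next,
\[
\log E(s)-\log\Pi(s)=\sum_{j,h,k}\frac{(-1)^{k-1}c_{j,h}^k}k\int w_j^{*k}(\log y)\,y^{-\Re(s)}\,d\Delta(y,t-hT_j),
\]
and each integral is an entire function of $s$. The total variation and the integral of $w_j^{*k}$ are at most $1$. So by partial summation and \eqref{Delta}, for $1-2\xi\le\Re(s)\le2$ the integral is
\[
\ll e^{-\xi kU_j}\sqrt{\log(|t|+q_jT_j)}.
\]
The series therefore converges locally uniformly in this strip, and its sum is $O(\sqrt{\log(|t|+2)})$. Hence $E$ is holomorphic for $\Re(s)>1-2\xi$ and has the same zeroes there as $\Pi$. By \eqref{Pi}, $E(s)\ll_\eps(1+|t|)^{\kappa_1\xi+\eps}$ for $\Re(s)\ge1-\xi$.

If $r=4$, take $F=A=B=\zeta E$. If $r=2$, take $F=E$ and $A=B=\zeta$. In each case we have a dominated triple of type $(\kappa,\kappa_0)$, with coefficients as in Theorem \ref{sharp}.

\subsection{The zeroes}
Let $j\to\infty$ and $1\le h\le q_j/2$. Define $\Lambda>1$ by $e^\Lambda/\Lambda=1/(\theta_j|c_{j,h}|)$, so that $\Lambda\sim r^{-1}\log q_j$ uniformly in $h$. Since $G_j(1-y/U_j)=\theta_j(e^y-e^{y/2})/y$, we have
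\[
1+c_{j,h}\,G_j\Bigl(1-\frac{\Lambda+u}{U_j}\Bigr)=1+\frac{c_{j,h}}{|c_{j,h}|}e^u+o(1)
\]
uniformly for complex $u$ with $|u|\le5$. The main term has a zero with $|u|\le\pi$. By Rouch\'e's theorem on the unit circle about that zero, the left side vanishes at some $u$ with $|u|\le5$. So $F$ vanishes at $1+ihT_j-(\Lambda+u)/U_j$.

These zeroes are distinct for distinct $h$. With $T=q_jT_j$ and a suitable $\sigma=1-(1+o(1))(\log q_j)/(rU_j)$, we conclude that
\[
N_F(\sigma,T)\ge\lfloor q_j/2\rfloor,\qquad T^{c(1-\sigma)}=q_j^{c/(r\kappa_1)+o(1)}.
\]
Since $c<r\kappa_1$ and $\sigma\to1$, Theorem \ref{sharp} follows.\qed

\end{document}
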